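# Existence and recurrence of island myriads in a square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The island myriad, a nested family of stability islands found numerically at the energy of the local maxima of a square optical lattice, is proved to exist. Near the orbits joining the maxima, the return map is shown to be a linear map with a logarithmic kick, and its coefficients are obtained in closed form. For small coupling $\alpha$, at least a constant times $\alpha^{-2}$ concentric chains of Lyapunov-stable islands appear. They are labelled by rational numbers, which determine their radius, their number of islands and whether they trap or transport particles. The myriad recurs just above each of the couplings $\alpha=2/3,\,5/6,\,9/10,\dots$ Its nesting stops at an exponentially small core, whose width is determined up to a constant factor.

> A particle with just enough energy to reach the top of a round hill turns by a right angle when it narrowly misses the summit. In a square lattice, this turn aims it at another summit. The length scale of the miss then acts as a tuning parameter, and each scale selects its own rhythm of left and right turns. Many of these rhythms are proved here to be stable, although they are produced by unstable equilibria.

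## I. Introduction

Stability islands control much of the transport in Hamiltonian systems with mixed phase space. They usually arise from resonant tori of an integrable system, or from the resonant kicks of a linear oscillator that produce stochastic webs [1]. They can also be created by singular orbits, as Turaev and Rom-Kedar proved for smoothed dispersing billiards [2].

Maxima of a potential are better known as a source of instability. Bleher, Ott and Grebogi [3] found that chaotic scattering can set in abruptly at the energy of a set of equal hills. Baesens, Chen and MacKay [4] constructed the corresponding hyperbolic orbits.

Lazarotto, Caldas and Elskens [5, 6] observed the opposite behavior in a square lattice. At the energy of the local maxima, a region of phase space fills with concentric island chains, which they named an island myriad. The chains contain even numbers of islands, alternate between trapped and ballistic motion, and move outwards as the coupling grows. Their evidence is numerical, and Ref. [6] leaves open why these orbits are stable. I know of no earlier proof that the myriad exists.

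This work gives such a proof, with quantitative laws for the chains. It also finds infinitely many further myriads at strong coupling, where Ref. [6] describes a progressive erosion of the structure. Several tools are classical: the squaring map of Maclaurin and Levi-Civita (see Ref. [7]), averaging over a rational rotation [1], and the use of the derivative of a hull function to solve a linearized equation [8]. The new ingredients are the logarithmic return map and a stability analysis that is uniform in the order of the resonance.

Section II introduces the model and its return map. Section III describes the island chains, their spatial closure and the core of the myriad. Appendices A and B contain the two longer proofs.

## II. Lattice Hamiltonian model

### A. Heteroclinic network

The Hamiltonian of Refs. [5, 6], with the potential depth scaled to one, is

$$H=p_x^2+p_y^2+V,\qquad V=\cos^2x+\cos^2y+2\alpha\cos x\cos y,\qquad 0\le\alpha<1 .$$

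The energy is fixed throughout at the level of the local maxima, $E=2(1-\alpha)$. Setting $x=\pi+X-Y$ and $y=X+Y$ gives $E-V=2(1-\alpha)F$, where

$$F=\sin^2X+\sin^2Y-g\sin^2X\sin^2Y,\qquad g=\frac{2}{1-\alpha}=\nu(\nu+1),\quad \nu\ge1. \tag{1}$$

After a constant change of time scale, the motion obeys $(\ddot X,\ddot Y)=\tfrac12\nabla F$ and $\dot X^2+\dot Y^2=F$. Its paths are geodesics of the metric $F\,(dX^2+dY^2)$.

The local maxima, or *hilltops*, form the lattice $\pi\mathbb Z^2$. Each *edge* between neighboring hilltops carries a heteroclinic orbit. The center of the myriad in Ref. [6], at $(x,p_x/\sqrt E)=(\pi/2,-1/\sqrt2)$ on the section $y=\pi/2$, is one of these orbits.

The following quantities govern the dynamics near this network:

$$\kappa=\frac2\pi|\sin\pi\nu|,\qquad B=\frac{2\sin\pi\nu}{\pi g},\qquad \ell=4\exp\Big(\frac1g-\frac12-2\gamma-2\psi(\nu+1)\Big).$$

Here $\gamma$ is Euler's constant and $\psi$ is the digamma function. The parameter $\kappa$ vanishes when $\nu$ is an integer $n$, that is, at

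$$\alpha_n=1-\frac{2}{n(n+1)}=0,\ \frac23,\ \frac56,\ \frac9{10},\dots$$

Near these values, $\kappa\sim n^2(n+1)^2|\alpha-\alpha_n|/(2n+1)$. In particular, $\kappa\sim4\alpha/3$ at weak coupling.

### B. Return map

Center $z=X+iY$ at a hilltop, with the outgoing edge along the positive real axis. Put $w=z^2/2=\sigma+i\eta$. The metric becomes $N^2|dw|^2$ with $N^2=F/|z|^2$, and $N\to1$ at the hilltop. Nearby geodesics are therefore almost straight in $w$, which means that they turn by a right angle in $z$.

When the particle crosses $\sigma=0$, record

$$u=\eta,\qquad p=N\,\frac{d\eta}{|dw|}.$$

The particle turns left if $u>0$ and right if $u<0$. Let $T$ be the map from $(u,p)$ to the data $(u',p')$ at the next hilltop. It preserves $du\wedge dp$. By mirror symmetry, it commutes with $(u,p)\mapsto(-u,-p)$.

Define

$$\Lambda(u)=2\cos\pi\nu+\frac2\pi\sin\pi\nu\,\log\frac{|u|}{\ell}.$$

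For $B\neq0$, let $T_0$ be the map determined by

$$u'=\tfrac12\Lambda(u)u+Bp,\qquad u=\tfrac12\Lambda(u')u'-Bp'. \tag{2}$$

Its orbits satisfy $u_{k+1}+u_{k-1}=\Lambda(u_k)u_k$.

For complex $u$, the symbol $|u|$ inside such logarithms denotes the continuation $\pm u$ with positive real part. In estimates it denotes the modulus. All constants are uniform for $\nu$ in a bounded range.

**Proposition 1.** *Let $\epsilon$ be small.*

*(a) If a real passage has $|u|,|p|,|u'|,|p'|\le\epsilon$, then both equations (2) hold up to $O(\epsilon^2\log^2\epsilon)$.*

*(b) Let $(u,p)$ and $(u',p')=T_0(u,p)$ be complex, with all four moduli at most $\epsilon/2$. Suppose that $u$ and $u'$ are nonzero and lie in the sector $|\mathrm{Im}\,u|\le\frac12|\mathrm{Re}\,u|$, and that $|u'|\ge\epsilon^{3/2}$. Then $T$ continues holomorphically to $(u,p)$, and $T=T_0+O(\epsilon^2|\log\epsilon|^3)$.*

The proof is in Appendix A.

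## III. The island myriad

### A. Island chains

When $\kappa$ is small, $\Lambda$ changes slowly with $\log|u|$. The map is then close to a rotation whose angle depends on the scale of $u$, and each rational angle should select one scale.

Let $\nu=n+\delta$ with $\delta>0$ small. For coprime integers $0<P<Q$, put

$$\omega=\frac{\pi P}{Q},\qquad \rho=\ell\exp\Big(-\frac{2\cos\pi\delta-2\cos\omega}{\kappa}\Big), \tag{3}$$

$$\theta_j=\frac{\pi}{Q}\Big(j+\frac12\Big),\qquad S_j=\sin\theta_j,\qquad A_Q=\exp\Big(-\frac2Q\sum_{j=0}^{Q-1}S_j^2\log|S_j|\Big).$$

Note that $1\le A_Q\le e^{1/e}$.

An *island* will mean a closed disc invariant under $T^{2Q}$. Its boundary carries quasiperiodic motion, and it contains an elliptic, Lyapunov-stable fixed point of $T^{2Q}$, called its center.

**Theorem 2.** *Fix $n\ge1$ and a tolerance $d>0$. There is $c>0$ such that, whenever $0<\delta<c$ and*

$$\kappa Q\le c\sin\omega,\qquad \kappa\log(1/\kappa)\le c\,\omega^2, \tag{4}$$

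*the map $T$ has a chain of $2Q$ disjoint islands $\mathcal D_j$, $j\in\mathbb Z/2Q\mathbb Z$, with the following properties.*

1. *$T\mathcal D_j=\mathcal D_{j+P+nQ}$, and $u$ has the sign of $S_j$ throughout $\mathcal D_j$.*
2. *At the center of $\mathcal D_j$, $|u/\rho-A_QS_j|<d$.*
3. *Each island has area at least $c\rho^2\sin\omega/(\kappa Q^{5/2})$.*

*Chains with different $P/Q$ are disjoint.*

The proof is in Appendix B.

For small $\kappa$, every fraction with $1/3\le P/Q\le2/3$ and $Q\le c/(2\kappa)$ satisfies (4). Hence **the number of chains is at least a constant times $(\alpha-\alpha_n)^{-2}$, for every $n\geq 1$ and all $\alpha$ slightly above $\alpha_n$**.

The radii obey $\log\rho=-4\kappa^{-1}\sin^2(\omega/2)+O(1)$. The chains therefore move outwards as the coupling grows. Their scales are ordered like the Farey fractions, which accounts for the fractal appearance of the myriad.

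The lattice symmetries act transitively on directed edges. Each chain thus appears, with its even number $2Q$ of islands, around every directed edge. This includes the one at the center of the portraits in Ref. [6].

### B. Periodic spatial closure

By Theorem 2, all trajectories in an island make the same sequence of turns. Put $P'=P+nQ$.

**Corollary 3.** *If $P'$ is even, the chain is trapped and its central orbits close in the plane. If $P'$ is odd and $4\nmid Q$, the chain is ballistic. For $n=P=1$, the chain is trapped for odd $Q$ and ballistic for even $Q$.*

*Proof.* The $k$th turn is $\varsigma_k=\operatorname{sgn}S_{j+kP'}$.

If $P'$ is even, then $Q$ is odd and the turns have period $Q$. An odd number of quarter turns amounts to a rotation by $\pm\pi/2$. The lattice path therefore closes after $4Q$ edges, and so does the central orbit.

If $P'$ is odd, all the islands lie in one cycle, and we may take $j=(P'-1)/2$. Then

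$$\varsigma_k=\operatorname{sgn}\sin\frac{\pi P'(k+\frac12)}{Q},\qquad \varsigma_{-1-k}=-\varsigma_k,\qquad \varsigma_{Q-1-k}=\varsigma_k .$$

Number the edges so that edge $k$ ends at turn $k$. By the first identity, the path is symmetric about the midpoint $O$ of edge $0$. By the second, it has a mirror line. The product of these symmetries advances the path by $Q$ edges. Its square is a translation by four times the distance from $O$ to the mirror.

For odd $Q$, the mirror is a diagonal through a hilltop, so it misses $O$. For even $Q$, it is the perpendicular bisector of edge $Q/2$. If $Q/2$ is odd, this bisector is parallel to edge $0$ and is not a lattice line, so it again misses $O$.

Finally, let $n=P=1$ with $Q$ even. Then $\varsigma_k=(-1)^k$ for $0\le k<Q/2$. This part of the path is a staircase, so the mirror misses $O$. In each case, flight times between hilltops are bounded on the compact islands, so a nonzero translation gives ballistic motion. ∎

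When $4\mid Q$, the same distance decides the outcome, and both outcomes occur. For example, with $Q=4$ the chain is trapped if $P'\equiv\pm1\pmod 8$ and ballistic if $P'\equiv\pm3\pmod 8$.

At weak coupling, the chains with $P=1$ gain two islands per layer and alternate between trapping and flight. This is the pattern observed in Refs. [5, 6].

### C. Myriad core

The nesting does not continue down to the heteroclinic orbit.

**Proposition 4.** *For $\nu$ in a bounded range there is $c_0>0$ with the following property. If $\kappa>0$ and an orbit of $T$ satisfies $|u_k|,|p_k|\le c_0\kappa^3$ for all $k\in\mathbb Z$, then*

$$\sup_k|u_k|\ge \ell\,e^{-1-4/\kappa}.$$

*If $\alpha$ is slightly below some $\alpha_n$, no such orbit exists.*

*Proof.* Let $\bar u=\sup|u_k|$ and $\epsilon=\sup\max(|u_k|,|p_k|)$. Proposition 1(a) gives

$$u_{k\pm1}=\tfrac12\Lambda(u_k)u_k\pm Bp_k+O(\epsilon^2\log^2\epsilon).$$

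For small $c_0$, the quantity $\epsilon\log^2\epsilon$ is an arbitrarily small multiple of $\kappa^2$. Since $|B|=\kappa/g$, subtracting the two equations gives $\epsilon\le C\bar u/\kappa$. Adding them then gives $|\Lambda(u_k)u_k|\le(2+\kappa)\bar u$. Hence $|\Lambda(\bar u)|\le2+\kappa$, which implies the bound.

If $\nu=n-\delta$ with $\delta>0$ small, then $(-1)^n\Lambda(\bar u)=2\cos\pi\delta+\kappa\log(\ell/\bar u)>2+\kappa$. This is a contradiction. ∎

The bound is sharp up to a constant factor. Indeed, $Q=\lfloor\sqrt{c/\kappa}\rfloor$ and $P=Q-1$ satisfy (4) for small $\kappa$, and they give $\rho\le Ce^{-4/\kappa}$.

Together, Theorem 2 and Proposition 4 show that **the $\alpha_n$ are exactly the couplings in $[0,1)$ at which islands can accumulate on the network**.

No KAM torus closely encircles an edge. In a section across the edge, the stable manifold of the next hilltop is a curve through the center. Every small loop around the center crosses this curve, and so contains a point that tends to an equilibrium. This agrees with the web-like appearance reported in Ref. [6].

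## IV. Conclusions

The myriad results from three effects. The isotropic hilltop turns the particle by a right angle, and the square lattice supplies an edge in the new direction. Near $\alpha_n$, each edge almost refocuses the trajectories leaving one hilltop onto the next. Finally, the quartic terms of the potential act as a lens of strength proportional to $\log|u|$, which tunes the rotation angle through the rationals. The singularity of this lens at $u=0$ supplies the restoring force within each island.

The results are asymptotic as $\alpha$ decreases to $\alpha_n$, and the constant $c$ is not computed. They therefore do not certify the portraits at $\alpha=0.1$, although they reproduce the features listed above. The outermost layers and their separatrix reconnections, the myriad at the global maxima, and the hexagonal lattice are not treated.

## Appendix A: Derivation of the return map

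### 1. Linearized motion along an edge

On $Y=0$ one has $\dot X=\sin X$, and transverse variations obey $\ddot Y=(1-g\sin^2X)Y$. With $s=-\cos X$ and $J=Y\sin X$, this becomes

$$(1-s^2)J_{ss}+gJ=0. \tag{A1}$$

Each solution is determined by data $(u,v)$ at the singular point $s=-1$:

$$J(-1)=u,\qquad J_s=v-\tfrac g2u\log(1+s)+o(1).$$

Let $\mathsf M(u,v)=(J(0),J_s(0))$, an invertible linear map. Let $\iota$ denote the change of sign of the second coordinate.

The reflection $s\mapsto-s$ acts on the data by $\mathsf M^{-1}\iota\mathsf M$. This matrix is conjugate to $\iota$, so it has trace zero. To find its second column, take $(u,v)=(0,1)$. Since $J_s$ solves Legendre's equation, $J_s=\mathsf P_\nu(-s)$. By Eqs. 14.8.3 and 14.9.10 of Ref. [9], as $s\to1$,

$$\mathsf P_\nu(-s)=\frac{\sin\pi\nu}{\pi}\log(1-s)+D+o(1),$$

$$D=\cos\pi\nu+\frac{\sin\pi\nu}{\pi}\big(2\gamma+2\psi(\nu+1)-\log2\big).$$

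The reflected solution therefore has data $(B,-D)$. Consequently, the first row of $\mathsf M^{-1}\iota\mathsf M$ is $(D,B)$.

### 2. Passage near a hilltop

Let $\Psi(u,p)$ be the value of $(Y,\dot Y)$ at $X=\pi/2$ on the exact trajectory issued from $(u,p)$. Define

$$\Psi_0(u,p)=\mathsf M\Big(u,\ p+\frac g2u\log\frac{|u|}{\ell_0}\Big),\qquad \ell_0=2e^{1/g-1/2}.$$

**Lemma A.** *Let $|u|,|p|\le\epsilon$, with $u\ne0$ and $|\mathrm{Im}\,u|\le\frac34|\mathrm{Re}\,u|$. Then $\Psi$ is holomorphic and $\Psi=\Psi_0+O(\lambda^2)$, where $\lambda=\epsilon\log(1/\epsilon)$.*

*Proof.* Put $r=(\sigma^2+\eta^2)^{1/2}$ and $\chi=\eta^2/r^2$. The function $F$ is entire and symmetric in $X^2$ and $Y^2$. It is therefore entire in $X^2+Y^2=2r$ and $X^2Y^2=\eta^2$. This gives

$$N^2=1+r\,\Theta(r,\chi),\qquad \Theta(0,\chi)=-\tfrac23-\big(\tfrac g2-\tfrac13\big)\chi ,$$

with $\Theta$ entire. Use $\sigma$ as the independent variable, and write $p_0$ for the initial momentum. The geodesic equations are

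$$\frac{d\eta}{d\sigma}=\frac{p}{\sqrt{N^2-p^2}},\qquad \frac{dp}{d\sigma}=\frac{\partial_\eta N^2}{2\sqrt{N^2-p^2}}=\frac\eta r\,\Phi(r,\chi,p^2).$$

Here $\Phi$ is analytic for small $r,p$ and bounded $\chi$. Moreover, $\Phi(0,\chi,0)=-g/2+g_1\chi$ with $g_1=g/4-1/6$.

*A priori bounds.* Work on a short fixed interval $[0,\sigma_1]$. As long as $|p|\le C_1\lambda$, we have $|\eta-u|\le2C_1\lambda\sigma$. For small $\epsilon$, the sector condition then makes both $\mathrm{Re}\,r$ and $|r|$ comparable to $\sigma+|u|$, and $\chi$ is bounded. Hence

$$|p-p_0|\le C\int_0^{\sigma_1}\frac{|u|+2C_1\lambda\sigma}{\sigma+|u|}\,d\sigma\le C\lambda+2CC_1\sigma_1\lambda .$$

Choosing $C_1$ large and $\sigma_1$ small closes the estimate. The solution exists on the whole interval and is holomorphic in its initial data.

*Simplified equations.* Set $r_u=(\sigma^2+u^2)^{1/2}$, $\Phi_0(\sigma)=\Phi(\sigma,0,0)$ and $N_0(\sigma)=N(\sigma,0)$. Also set

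$$\Xi=\frac{\lambda|u|^2}{(\sigma+|u|)^2}+\lambda^2,\qquad\text{so that}\quad \int_0^{\sigma_1}\Xi\,d\sigma=O(\lambda^2).$$

The identities $r-\sigma=\eta^2/(r+\sigma)$ and $\partial_\eta(\eta/r)=\sigma^2/r^3$ give

$$\Phi=\Phi_0+g_1\chi+O\Big(\frac{|\eta|^2}{|r|}+\lambda^2\Big),$$

$$\frac\eta r=\frac u{r_u}+\frac{\eta-u}{\sigma}+O(\Xi),\qquad \frac{\eta^3}{r^3}=\frac{u^3}{r_u^3}+O(\Xi).$$

Therefore

$$\frac{d\eta}{d\sigma}=\frac p{N_0}+O(\lambda^2),\qquad \frac{dp}{d\sigma}=\Phi_0\Big(\frac u{r_u}+\frac{\eta-u}\sigma\Big)+g_1\frac{u^3}{r_u^3}+O(\Xi). \tag{A2}$$

*Comparison.* The equations linearized along the edge are $d\eta_*/d\sigma=p_*/N_0$ and $dp_*/d\sigma=\Phi_0\eta_*/\sigma$. Choose the solution with

$$\eta_*(0)=u,\qquad p_*=p_0-\frac g2u\log\frac{2\sigma}{|u|}+g_1u+o(1)\quad(\sigma\to0).$$

Integrate (A2), using $\Phi_0=-g/2+O(\sigma)$. The result is

$$p-p_*=e_0(\sigma)+\int_0^\sigma\Phi_0(\sigma')\,\frac{\eta-\eta_*}{\sigma'}\,d\sigma'+O(\lambda^2),$$

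$$e_0=-\frac g2u\log\frac{\sigma+r_u}{2\sigma}+g_1u\Big(\frac\sigma{r_u}-1\Big).$$

We have $|e_0|\le C|u|\log(1+|u|/\sigma)$. It follows that $\int_0^{\sigma_1}|e_0|\log(1/\sigma)\,d\sigma=O(\lambda^2)$.

Substitute $\eta-\eta_*=\int_0^\sigma(p-p_*)/N_0+O(\lambda^2\sigma)$ and exchange the integrals. The finite number $K=\sup|p-p_*-e_0|$ then satisfies $K\le C\lambda^2+C\sigma_1K$. For small $\sigma_1$, both $\eta-\eta_*$ and $p-p_*$ are thus $O(\lambda^2)$ at $\sigma_1$. From there to $X=\pi/2$ the flow is regular, and linearizing it adds another error $O(\lambda^2)$.

It remains to identify the linear solution. We have $J=N_0\eta_*$ and $ds=N_0\,d\sigma$, where $N_0=\sin X/X=1-\sigma/3+O(\sigma^2)$. Hence $J_s=p_*-u/3+o(1)$. Its data are $u$ and $v=p_0+\frac g2u\log(|u|/\ell_0)$, as required. ∎

### 3. Proof of Proposition 1

Write $Z=(u,p)$ and $Z'=(u',p')$. The line $\sigma=0$ corresponds to mirror lines of the potential. By reflection and time reversal, $Z'=TZ$ is equivalent to

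$$\Psi(\iota Z')=\iota\Psi(Z). \tag{A3}$$

Replace $\Psi$ by $\Psi_0$, apply $\mathsf M^{-1}$, and take the first component. This gives

$$u'=Du+B\Big(p+\frac g2u\log\frac{|u|}{\ell_0}\Big)=\tfrac12\Lambda(u)u+Bp.$$

Exchanging $Z$ and $\iota Z'$ gives the other equation in (2). Lemma A now proves (a).

For (b), let $\mathcal E=\Psi-\Psi_0$ and write (A3) as

$$\iota Z'=\Psi_0^{-1}\big(\iota\Psi(Z)-\mathcal E(\iota Z')\big).$$

Consider a ball of radius $\epsilon^{3/2}/100$ about $\iota T_0Z$. The concentric ball of twice the radius lies in the domain of Lemma A. Cauchy's estimate gives $\|D\mathcal E\|=O(\lambda^2\epsilon^{-3/2})$, while $\|D\Psi_0^{-1}\|=O(|\log\epsilon|)$ at the points involved. The right side is therefore a contraction. Its fixed point is holomorphic in $Z$ and lies within $O(\lambda^2|\log\epsilon|)$ of the center. ∎

## Appendix B: Stability of the island chains

### 1. Scaling

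We argue by contradiction. It suffices to consider a sequence of parameters satisfying the hypotheses with $c\to0$, and to prove the conclusions along a subsequence, with a fixed positive constant in the area bound.

Along such a sequence,

$$\tau:=\frac{\kappa Q}{\sin\omega}\to0,$$

and both $Q$ and $1/\sin\omega$ are at most $1/\kappa$. By (3) and (4), $\rho$ is smaller than every fixed power of $\kappa$. We may assume that either $(P,Q)$ is fixed or $Q\to\infty$.

Introduce the coordinates

$$q=\frac u\rho,\qquad q^+=\frac{(-1)^n}{\rho}\Big(\tfrac12\Lambda(u)u+Bp\Big).$$

Their area element satisfies $|du\wedge dp|=g\rho^2\kappa^{-1}|dq\wedge dq^+|$. Let $\hat T=(-1)^nT$ and $f(q)=q\log|q|$. Proposition 1(b), with $\epsilon=\rho/\kappa^2$, gives

$$\hat T(q,q^+)=\big(q^+,\ 2q^+\cos\omega-q+\kappa f(q^+)\big)+O(\rho^{1/2}). \tag{B1}$$

This holds whenever $q,q^+$ are bounded, lie in the sector of that proposition, and have modulus at least $\kappa^2$.

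We study $\mathcal P=(-1)^P\hat T^Q$, whose square is $T^{2Q}$. In the estimates below, the error in (B1) is summed over $Q$ steps and multiplied by fixed powers of $Q$ and $1/\sin\omega$. It remains smaller than every power of $\kappa$, so it is absorbed in the displayed remainders.

We will use a rotating frame. Let $\vartheta_k=\theta_{kP}$, so that $\vartheta_{k+1}-\vartheta_k=\omega$, and write

$$(q_k,q_{k+1})=\xi_k(\cos\vartheta_k,\cos\vartheta_{k+1})+\zeta_k(\sin\vartheta_k,\sin\vartheta_{k+1}).$$

The equation $q_{k+1}+q_{k-1}-2q_k\cos\omega=\phi_k$ is then equivalent to

$$(\xi_k,\zeta_k)-(\xi_{k-1},\zeta_{k-1})=\frac{\phi_k}{\sin\omega}(-\sin\vartheta_k,\cos\vartheta_k). \tag{B2}$$

### 2. A stability criterion

Two forms of Moser's theorem are needed [10, §§32–34], both for real-analytic area-preserving maps of a disc.

- An elliptic fixed point is Lyapunov stable if its multiplier is not a root of unity of order at most four and its first Birkhoff coefficient is nonzero.
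- A Diophantine invariant circle of an integrable twist map persists under perturbations that are sufficiently small on a complex neighborhood.

**Lemma B.** *Let area-preserving real-analytic maps satisfy $\mathcal P=\mathrm{id}+\mu(\mathcal X+o(1))$ uniformly on a fixed complex ball, with $\mu\to0^+$. Suppose that the Hamiltonian field $\mathcal X$ has a nondegenerate elliptic equilibrium at the center, with nonzero first Birkhoff coefficient. Then $\mathcal P$ eventually has an elliptic, Lyapunov-stable fixed point tending to the center. It lies inside a quasiperiodic invariant curve that encloses a fixed disc.*

*Proof.* The implicit function theorem, applied to $(\mathcal P-\mathrm{id})/\mu$, gives the fixed point. Its multipliers are nonreal and have product one, so it is elliptic.

Choose $t_0$ so that the time-$t_0$ flow of $\mathcal X$ rotates by one radian at the equilibrium. Put $K=\lfloor t_0/\mu\rfloor$. By convergence of Euler's method, $\mathcal P^K$ converges to this flow map on a smaller complex ball. Derivatives converge too, so both forms of Moser's theorem apply to $\mathcal P^K$. This gives stability and an invariant curve $\mathcal C$ enclosing a fixed disc.

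The curves $\mathcal C$ and $\mathcal P\mathcal C$ enclose the same area and the same fixed point, so they meet. Their intersection is closed and invariant under $\mathcal P^K$, whose orbits are dense in $\mathcal C$. Hence $\mathcal P\mathcal C=\mathcal C$. ∎

### 3. Fixed denominator

Work on a small complex ball about $(\xi,\zeta)=(0,A_Q)$. Summing (B2) gives

$$\mathcal P=\mathrm{id}+\frac{\tau}{Q}\big[(-\partial_\zeta\mathcal H,\partial_\xi\mathcal H)+o(1)\big].$$

Here $\mathcal H$ is the sum of $\frac12q^2(\log|q|-\frac12)$ over the points $q=\xi\cos\theta_j+\zeta\sin\theta_j$, $0\le j<Q$. With $(\xi,\zeta)=\sqrt{2I}(\sin\phi,\cos\phi)$,

$$\mathcal H=\frac{QI}{4}\Big[\log\frac I2-1+\Gamma(\phi)\Big],\qquad \Gamma(\phi)=\frac4Q\sum_{j=0}^{Q-1}\sin^2(\theta_j+\phi)\log|2\sin(\theta_j+\phi)| .$$

The function $\Gamma$ is even, so $\phi=0$, $I=I_0=A_Q^2/2$ is a critical point.

Differentiating twice and using $\prod_j|2\sin(\theta_j+\phi)|=2|\cos Q\phi|$ gives

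$$\Gamma''+4\Gamma=4+\frac8Q\log(2\cos Q\phi).$$

The function $\sin^2\theta\log|2\sin\theta|$ has mean $1/4$. Its coefficient of $\cos2m\theta$ is $1/[2m(m^2-1)]$ for $m\ge2$. Hence

$$\Gamma(0)=1+\frac2Q\sum_{l\ge1}\frac{(-1)^l}{l(l^2Q^2-1)}<1 .$$

It follows that $\Gamma''(0)>0$ and $\Gamma''''(0)=-4\Gamma''(0)-8Q<0$.

Put $I=I_0(1+\hat I)$ and $\hat\phi=\Gamma''(0)^{1/2}\phi$. Up to additive and multiplicative constants, the expansion of $\mathcal H$ through degree four is

$$\frac{\hat I^2+\hat\phi^2}{2}-\frac16\mathrm{Re}\,(\hat I+i\hat\phi)^3+\frac{\hat I^4}{12}+\frac{\Gamma''''(0)}{24\,\Gamma''(0)^2}\hat\phi^4 .$$

In the Birkhoff normal form, the coefficient of the squared action is

$$-\frac16+\frac18+\frac{\Gamma''''(0)}{16\,\Gamma''(0)^2}<0 .$$

The first term comes from the cubic part, and the other two are the averages of the quartic terms. Lemma B applies.

### 4. Large denominator: the periodic orbit

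Let $Q\to\infty$. Put $h=\pi/Q$ and $\langle j\rangle=\operatorname{dist}(j+\frac12,Q\mathbb Z)$, so that $|S_j|\asymp h\langle j\rangle$. Sums over $j$, and the norm $\|\cdot\|_1$, are taken modulo $Q$.

Consider real sequences with $U_{j+Q}=-U_j$ and $U_{-1-j}=-U_j$. Define

$$(\mathcal LU)_j=U_{j+P}+U_{j-P}-2U_j\cos\omega,$$

$$(\nabla U)_j=U_{j+1}-U_j,\qquad (\Delta U)_j=U_{j+1}-2U_j+U_{j-1}.$$

**Lemma C.** *The equation $\mathcal LU=\kappa f(U)$ has a solution $U=AS+W$ with*

$$A=A_Q(1+O(\tau)),\qquad \|\nabla W\|_\infty\le C\tau h,\qquad \|\Delta U\|_\infty\le Ch^2\log Q .$$

*Proof.* On antiperiodic sequences, define

$$(G\phi)_j=\frac1{\sin\omega}\sum_{k=0}^{Q-1}\Big(\frac12-\frac kQ\Big)\sin(k\omega)\,\phi_{j-kP}.$$

Direct substitution gives $\mathcal LG=1-\Pi$, where $\Pi$ is the orthogonal projection onto the span of $\sin\theta_j$ and $\cos\theta_j$. The operator $G$ commutes with shifts and with $j\mapsto-1-j$. Since $P$ and $Q$ are coprime, $\|G\phi\|_\infty\le\|\phi\|_1/\sin\omega$.

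Consider the compact convex set $|\log(A/A_Q)|\le C_2\tau$, $\|\nabla W\|_\infty\le C_1\tau h$, with $W$ having the two symmetries above. Oddness gives $|W_j|\le CC_1\tau|S_j|$. The mean of $|f'|$ between $U_j$ and $U_{j+1}$ is thus at most $C\log(Q/\langle j\rangle)$, and these bounds sum to $O(Q)$. Therefore

$$\|\kappa\nabla Gf(U)\|_\infty\le C\tau h,\qquad \sum_jf(U_j)S_j=\frac{AQ}2\Big[\log\frac A{A_Q}+O(C_1\tau)\Big].$$

For small $\tau$, the constants here do not depend on $C_1$ or $C_2$. Choosing $C_1$ and then $C_2$ large, the map

$$(A,W)\mapsto\Big(A\exp\Big[-\frac2{AQ}\sum_jf(U_j)S_j\Big],\ \kappa Gf(U)\Big)$$

sends the set into itself. Brouwer's theorem gives a fixed point. There $\Pi f(U)=0$, the cosine component vanishing by parity. Hence $\mathcal LU=\kappa f(U)$.

The inequality $|(1+x)\log|1+x|-x|\le Cx^2$ holds for all real $x$. It gives

$$\Delta f(U)_j=f'(U_j)\Delta U_j+O(h/\langle j\rangle).$$

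Applying $\kappa G$ yields $\|\Delta U\|_\infty\le Ch^2+C\tau\|\Delta U\|_\infty+C\tau h^2\log Q$, which proves the last bound. ∎

### 5. Large denominator: the surrounding motion

The sequence $q_k=U_{kP}$ solves (B1) without its remainder. Define

$$t_j=\frac{U_{j+1}-U_{j-1}}{2hA}=\cos\theta_j+o(1).$$

Let $m_j$ be the mean of $f'$ between $U_{j-1}$ and $U_{j+1}$, understood as $f'(U_{j+1})$ if these coincide. Subtracting two shifts of the equation for $U$ gives the exact identity $\mathcal Lt=\kappa mt$. Lemma C gives

$$m_j-f'(U_j)=O\Big(\frac1{\langle j\rangle^2}+\frac{\log Q}{Q\langle j\rangle}\Big),\qquad \|m\|_1=O(Q),\qquad \sum_jm_jS_j^2=\frac Q2(1+o(1)). \tag{B3}$$

The first estimate follows by expanding the logarithm about $U_j$. At the sites with $\langle j\rangle=1/2$, the difference is simply bounded. The last estimate uses $f'=1+\log|\cdot|$ and the definition of $A_Q$.

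Until further notice, a time index $k$ on $U,t,m$ refers to the site $j=kP$.

*Linear motion.* Consider $e_{k+1}+e_{k-1}-2e_k\cos\omega=\kappa m_ke_k$. By (B2), (B3) and Gronwall's inequality, the rotating coordinates of any solution change by a relative amount $O(\tau)$ over $Q$ steps. Since $t_j=\cos\theta_j+o(1)$ at all sites, the coordinates of $t$ are $(1,0)+o(1)$.

Let $\tilde t$ be the solution with initial coordinates $(0,1)$. The Wronskian

$$\Omega=t_k\tilde t_{k+1}-t_{k+1}\tilde t_k=(1+o(1))\sin\omega$$

is constant. Since $(-1)^Pt_{k+Q}=t_k$, it follows that $(-1)^P\tilde t_{k+Q}=\tilde t_k+\beta t_k$ for some $\beta$. The first component of (B2) gives

$$\beta\,(1+o(1))=-\frac\tau Q\sum_jm_jS_j^2+O(\tau^2),\qquad\text{so}\quad \beta=-\frac\tau2(1+o(1)).$$

*Nonlinear motion.* Write $q_k=U_k+e_k$, with

$$(e_k,e_{k+1})=hA\big[a_k(t_k,t_{k+1})+b_k(\tilde t_k,\tilde t_{k+1})\big].$$

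Define $R_k(e)=f(U_k+e)-f(U_k)-m_ke$. Variation of constants gives

$$(a_k,b_k)-(a_{k-1},b_{k-1})=\frac{\kappa R_k(e_k)}{hA\Omega}\,(-\tilde t_k,\ t_k). \tag{B4}$$

Take complex initial data $a_0=a$ and $b_0=Q^{-1/2}b$, with $|a|<1/8$ and $|b|<1$. As long as $|a_k|\le1/7$ and $|b_k|\le2Q^{-1/2}$, we have $|e_k|\le|U_k|/3$, so (B1) applies. At the corresponding site $j$,

$$|R_k'|\le C/\langle j\rangle,\qquad |R_k|\le Ch/\langle j\rangle .$$

Summing (B4) shows that $a_k$ and $b_k$ change by $O(\tau\log Q/Q)=o(Q^{-1/2})$. The assumed bounds therefore hold for all $Q$ steps.

We may also replace $e_k$ by $hAat_k$ in (B4). The resulting error in $b_Q$ is $O(\tau Q^{-3/2}\log Q)$. After $Q$ steps, the new coordinates are $a_Q+\beta b_Q$ and $Q^{1/2}b_Q$. Returning to site indices, and setting $\mu=\tau Q^{-1/2}$, we obtain

$$\mathcal P(a,b)=(a,b)+\mu\Big[\Big(-\frac b2,\ \Sigma_Q(a)\Big)+o(1)\Big],\qquad \Sigma_Q(a)=\sum_j\frac{t_jR_j(hAat_j)}{hA}. \tag{B5}$$

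*The limiting force.* Clearly $\Sigma_Q(0)=0$. Under $j\mapsto-1-j$, the sequence $U$ is odd, while $t$ and $m$ are even. Pairing these sites gives

$$\Sigma_Q'(a)=\sum_jt_j^2\Big[\frac12\log\Big(1-\frac{h^2A^2a^2t_j^2}{U_j^2}\Big)+f'(U_j)-m_j\Big].$$

By (B3), each summand is $O(\langle j\rangle^{-2})$, apart from terms with total size $O(\log^2Q/Q)$. For fixed $j$, we have $t_j\to1$ and $U_j/(hA)\to j+\frac12$. Dominated convergence therefore applies, uniformly in $a$.

The logarithmic terms converge to

$$\frac12\sum_{j\in\mathbb Z}\log\Big(1-\frac{a^2}{(j+\frac12)^2}\Big)=\log\cos\pi a .$$

In the remaining terms, the sum of the means telescopes. Stirling's formula gives their limit as

$$\lim_{K\to\infty}\Big\{2\sum_{j=0}^{K-1}\big[1+\log(j+\tfrac12)\big]-f(K+\tfrac12)-f(K-\tfrac12)\Big\}=\log2 .$$

The limiting vector field in (B5) is thus

$$\dot a=-\frac b2,\qquad \dot b=\int_0^a\log(2\cos\pi a')\,da'=a\log2-\frac{\pi^2}{6}a^3+O(a^5).$$

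This is an oscillator with a restoring linear force, no quadratic term and a nonzero cubic term. Its first Birkhoff coefficient is nonzero, so Lemma B applies.

### 6. Completion of the proof

In both cases we have obtained a $\mathcal P$-invariant island $\mathcal D_0$. Define

$$\mathcal D_{kP}=\hat T^k\mathcal D_0,\qquad \mathcal D_{j+Q}=-\mathcal D_j.$$

These definitions are consistent because $\mathcal P\mathcal D_0=\mathcal D_0$. They cover all residues modulo $2Q$ because $P$ and $Q$ are coprime. The estimates above show that $u$ has the sign of $S_j$ on $\mathcal D_j$, and that $u/\rho=A_QS_j+o(1)$ at its center. This proves properties 1 and 2.

For large $Q$,

$$|dq\wedge dq^+|=(hA)^2\,\Omega\,Q^{-1/2}\,|da\wedge db|.$$

For fixed $Q$, it equals $\sin\omega\,|d\xi\wedge d\zeta|$. Since $\mathcal D_0$ contains a fixed disc in these coordinates and $T$ preserves area, property 3 follows.

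Finally, on $\mathcal D_j$ the signs of $(-1)^{nk}u_k$ are those of $S_{j+kP}$. They change with frequency $P/Q$, so different chains are disjoint. If two islands $\mathcal D_j$ and $\mathcal D_{j'}$ of one chain met, then $S_i$ and $S_{i+j'-j}$ would have the same sign for every $i$. This forces $j'\equiv j\pmod{2Q}$, which completes the proof of Theorem 2. ∎
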